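\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}
\title{Strange attractors and an exact criterion for hyperchaotic beats in two coupled Kerr oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two damped Kerr oscillators, pumped by monochromatic fields and coupled through their intensities, are a standard model of nonlinear couplers and ring resonators. Chaos in this model is known from simulations and experiments. We determine, with proofs, for which material constants it can occur, assuming only that one self-Kerr coefficient is nonzero. For every nonzero coupling and all positive damping constants, suitable pumps produce horseshoes and strange attractors. Hyperchaotic invariant sets occur for some pump if and only if the coupling is nonzero and the two damping constants differ. The existence statements follow from a rescaling of the return map to an explicit three-dimensional quadratic map.
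\end{abstract}

\section{Introduction}

The driven Kerr oscillator is a basic model of nonlinear optics. A pair of such oscillators interacting by cross-phase modulation describes a nonlinear coupler, and also two counterpropagating waves in a ring resonator~\cite{KM}. \'Sliwa and Grygiel~\cite{SG} computed Lyapunov maps for this pair and found chaotic beats, that is, signals with a fixed carrier and a chaotic envelope. For one parameter set with equal damping constants they reported two positive exponents, and called the beats hyperchaotic.

Later work concentrated on identical, symmetrically pumped modes. Hill et al.~\cite{Hill} studied numerically how the onset of chaos depends on the Kerr coefficients, and Woodley et al.~\cite{Wood} observed switching oscillations in a microresonator. Bitha et al.~\cite{Bitha} traced chaotic switching to Shilnikov bifurcations located by numerical continuation. Homoclinic orbits have been found analytically in other models, such as parametrically driven resonators~\cite{Kenig}. For the present equations we know of no proof of chaos and no criterion for hyperchaos.

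This paper gives both. The material constants are fixed, no coupling or damping constant is assumed small, and only the pump is adjusted. Any nonzero coupling suffices for strange attractors. Any difference between the damping constants then suffices for hyperchaotic horseshoes. With equal damping hyperchaos is impossible, which corrects the last claim of~\cite{SG}.

Several tools are borrowed. The obstruction to hyperchaos is Dressler's pairing rule~\cite{Dress}. Excursions from a saddle-centre are treated in the spirit of~\cite{Lerman} and of the scattering map~\cite{DLS}. Rescaling to quadratic maps comes from the theory of homoclinic tangencies~\cite{GST,GMO}, and our limit is a dissipative Lomel\'{\i}--Meiss map~\cite{LM}. Its anti-integrable limits were studied by Hampton and Meiss~\cite{HM}. The new steps are the realization of this map in the coupler, and a formula showing that unequal damping frees one more of its coefficients.

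In Sec.~2 we collect facts about one oscillator. In Sec.~3 we state the classification for two oscillators, reduce the equations at strong pumping and compute the return map. That map is then used to generate chaotic and hyperchaotic beats. Sec.~4 lists the results and their limits.

\section{A single Kerr oscillator}

\subsection{Equation of motion}

In the frame rotating with the pump, one oscillator obeys
\[
\dot A=-\bigl[\gamma+i(\omega-\Omega+\epsilon|A|^2)\bigr]A+F,\qquad\gamma>0 .
\]
Orbits are bounded, since $d|A|/dt\le-\gamma|A|+|F|$, and there are at most three steady states. The divergence equals $-2\gamma$. A cycle or a closed chain of separatrices would enclose an invariant region of positive area, which is impossible. By the Poincar\'e--Bendixson theorem every orbit tends to a steady state. This argument is classical.

\subsection{The separatrix pulse}

Near the edge of bistability, a strongly pumped and weakly damped oscillator reduces to $x''=x-x^2$ (see Sec.~3.3). This equation has the homoclinic pulse $x_0(t)=\frac32\,\mathrm{sech}^2(t/2)$. Integrals without limits are taken over the real line. We have
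\begin{equation}\label{N}
\int x_0'^2\,dt=\frac65,\qquad N(\nu):=\int x_0\cos\nu t\,dt=\frac{6\pi\nu}{\sinh\pi\nu}.
\end{equation}
Put $G(\nu)=d(\nu N)/d\nu$. It has the sign of $2\tanh\pi\nu-\pi\nu$, so
\begin{equation}\label{Gsign}
G(1/2)>0>G(1).
\end{equation}
The operator $\mathcal L=d^2/dt^2-1+2x_0$ satisfies $\mathcal Lx_0'=0$, hence $\mathcal L(tx_0')=2x_0''$. If $\zeta$ is a bounded solution of $\mathcal L\zeta=\cos\nu t$, integration by parts gives
\begin{equation}\label{G}
\int(x_0'\zeta'-x_0''\zeta)\,dt=-2\int x_0''\zeta\,dt=-\int tx_0'\cos\nu t\,dt=G(\nu).
\end{equation}

\section{Two coupled Kerr oscillators}

\subsection{Equations of motion}

With $a_j=A_je^{-i\Omega_jt}$, the equations of~\cite{SG} become autonomous:
\begin{equation}\label{kerr}
\begin{gathered}
\dot A_j=-(\gamma_j+i\psi_j)A_j+F_j,\qquad j=1,2,\\
\psi_j=\omega_j-\Omega_j+\epsilon_j|A_j|^2+\epsilon_{12}|A_{3-j}|^2 .
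\end{gathered}
\end{equation}
We call $(F_1,F_2,\Omega_1,\Omega_2)\in\mathbb R^4$ the \emph{pump}. Orbits are bounded as in Sec.~2.1. Chaotic motion of $A_j$ means chaotic beats of $a_j$.

A \emph{horseshoe} is a compact hyperbolic set on which an iterate of a return map is conjugate to the full shift on two symbols. A \emph{strange attractor} is a compact invariant set of a return map whose basin has nonempty interior, and which contains a dense orbit along which the derivative grows exponentially. The flow is \emph{hyperchaotic} if some ergodic invariant probability measure, not supported on a steady state, has two positive Lyapunov exponents.

\begin{theorem}\label{main}
Fix $\gamma_1,\gamma_2>0$ and real $\omega_j,\epsilon_j,\epsilon_{12}$ with $(\epsilon_1,\epsilon_2)\ne(0,0)$.
\begin{itemize}
\item[(a)] If $\epsilon_{12}=0$, every orbit tends to a steady state, for every pump.
\item[(b)] If $\epsilon_{12}\neq0$, there is a horseshoe with one unstable direction for a nonempty open set of pumps. There is also a smooth one-parameter family of pumps with strange attractors on a parameter set of positive Lebesgue measure.
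\item[(c)] If $\gamma_1=\gamma_2$, no pump makes the flow hyperchaotic.
\item[(d)] If $\epsilon_{12}\ne0$ and $\gamma_1\ne\gamma_2$, there is a horseshoe with two unstable directions for a nonempty open set of pumps. Every ergodic measure on its suspension has exponents of signs $(+,+,0,-)$.
\end{itemize}
\end{theorem}

Part (a) follows from Sec.~2.1, and part (c) is proved next. Parts (b) and (d) occupy Secs.~3.3--3.8.

\subsection{Lyapunov spectrum for equal damping}

Let $\gamma_1=\gamma_2=\gamma$. Without damping, (\ref{kerr}) is Hamiltonian. Hence the tangent flow multiplied by $e^{\gamma t}$ is symplectic, and its singular values form reciprocal pairs. The exponents therefore form two pairs, each with sum $-2\gamma$~\cite{Dress}.

Take an ergodic measure not supported on a steady state. Along almost every orbit the vector field is a bounded solution of the variational equation, and by recurrence it does not tend to zero. Its exponent is therefore zero, and the spectrum is
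\begin{equation}\label{spec}
\{\lambda,\;0,\;-2\gamma,\;-2\gamma-\lambda\}
\end{equation}
for some $\lambda$. At most one entry is positive, which proves (c).

For $\gamma=0.5$, Ref.~\cite{SG} reports $\{0.0708,\,0.0205,\,-1.4552,\,-1.5215\}$. The sum is $-2.8854\approx-2/\ln2$, as expected for logarithms to base two. By (\ref{spec}), the asymptotic value of the second entry must be zero.

\subsection{Reduction at strong pumping}

From now on $\epsilon_{12}\neq0$ and, after relabelling, $\epsilon_1\ne0$. Take positive $\mu,\nu,\kappa_1,\kappa_2$ with $\kappa_1/\kappa_2=\gamma_1/\gamma_2$ and $\mu\kappa_2<\nu$. For large $L$ define
\begin{gather*}
\Gamma=\frac{\gamma_1}{\mu\kappa_1},\qquad
d_1=-2\epsilon_1L^2+\frac{\Gamma^2+\gamma_1^2}{2\epsilon_1L^2},\\
d_2=\mathrm{sgn}(\epsilon_1)\sqrt{\nu^2\Gamma^2-\gamma_2^2},\qquad
\rho^2=\frac{\mu\Gamma^4}{8\epsilon_1\epsilon_{12}^2d_2}.
\end{gather*}
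Choose the pump so that $(A_1^0,A_2^0)=(L,\rho L^{-2})$ is a steady state with $\psi_j=d_j$. This fixes $\Omega_j$ and $F_j=(\gamma_j+id_j)A_j^0$. A constant phase rotation of $A_j$ makes $F_j$ real, so complex values are allowed.

The equations now read $\dot A_j=-(\gamma_j+id_j)(A_j-A_j^0)-i(\psi_j-d_j)A_j$. Substitute
\[
A_1=L+L^{-3}U_1+iL^{-5}V_1,\qquad A_2=\rho L^{-2}+L^{-4}(U_2+iV_2).
\]
Then
\begin{align*}
\psi_1-d_1&=2\epsilon_1L^{-2}U_1+L^{-6}(\epsilon_1U_1^2+2\epsilon_{12}\rho U_2)+O(L^{-8}),\\
\psi_2-d_2&=2\epsilon_{12}L^{-2}U_1+O(L^{-6}).
\end{align*}
Up to polynomials with coefficients $O(L^{-2})$, we obtain
\begin{align*}
\dot U_1+\gamma_1U_1&=-2\epsilon_1V_1,&
\dot V_1+\gamma_1V_1&=-\tfrac{\Gamma^2+\gamma_1^2}{2\epsilon_1}U_1-3\epsilon_1U_1^2-2\epsilon_{12}\rho U_2,\\
\dot U_2+\gamma_2U_2&=d_2V_2,&
\dot V_2+\gamma_2V_2&=-d_2U_2-2\epsilon_{12}\rho U_1 .
\end{align*}
Eliminate $V_j$, and put $U_1=-\Gamma^2x/(6\epsilon_1^2)$ and $U_2=-\epsilon_{12}\rho d_2\,y/(3\epsilon_1^2)$. Use $\Gamma t$ as the new time, again written $t$. The result is
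\begin{equation}\label{red}
x''+2\mu\kappa_1x'-x+x^2=\mu y,\qquad y''+2\mu\kappa_2y'+\nu^2y=-x .
\end{equation}
As $L\to\infty$, the rescaled field (\ref{kerr}) converges to (\ref{red}) with all derivatives on compact sets, jointly in the variables and in $\mu>0$. So do return maps along orbit segments of bounded length. We may therefore study (\ref{red}) first and choose $L$ last.

\subsection{Geometry of the phase space}

Fix $q\in(0,1)$, let $\nu\in[1/2,1]$, and set
\begin{equation}\label{kappa}
\kappa_1=\frac{5N(\nu)^2}{24}\,\frac{1-\sqrt q}{1+\sqrt q},\qquad \kappa_2=\frac{\gamma_2}{\gamma_1}\kappa_1 .
\end{equation}
The small parameter is $\mu$. All estimates are uniform in $\nu$, and $K$ denotes constants independent of $\mu$ and $\nu$.

\paragraph{The invariant surface.}
For $\mu=0$ the plane $x=x'=0$ is invariant, with normal rates $\pm1$. On it, $c=(y,y'/\nu)$ rotates with angular speed $\nu$. We work over a large disc in $c$ and cut off the perturbation outside it.

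The tangential rates vanish, so Fenichel's theorems~\cite{Fen} apply with any prescribed finite smoothness, jointly in the parameters. The plane persists as a surface $\mathcal S$, together with its stable and unstable manifolds and their invariant fibres. Straightening these gives Fenichel coordinates~\cite{Jones}:
\begin{equation}\label{fen}
\xi'=-\alpha\xi,\qquad\eta'=\beta\eta,\qquad c'=C(c)+\xi\eta E .
\end{equation}
Here $\alpha,\beta,E$ are smooth functions of all variables, and $\alpha,\beta=1+O(|\xi|+|\eta|+\mu)$. The field $C$ is the rotation plus $O(\mu)$, and $\varphi^t$ denotes its flow. On $\mathcal S$ we keep $c=(y,y'/\nu)$. For $\mu=0$ we take $\xi,\eta$ to depend only on $(x,x')$, with the pulse leaving along $\eta>0$ and returning along $\xi>0$.

On $\mathcal S$ we have $x=-\mu y/(1+\nu^2)+O(\mu^2)$, the bounded solution of $x''-x=\mu y$ to first order. Let $(r,\vartheta)$ be polar coordinates of $c$, oriented so that $\vartheta'=\nu+O(\mu)$ on any fixed annulus. Integrating over one turn gives the return map of the ray $\vartheta=0$:
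\[
\Pi(r)=r-2\pi\mu\kappa_2r/\nu+O(\mu^2).
\]
For bounded $\theta=2\pi k\mu/\nu$, iteration and the chain rule yield
\begin{equation}\label{Pi}
\Pi^k(r)=e^{-\kappa_2\theta}r+O(\mu),\qquad
\partial_\mu\Pi^k(r)=-\frac{2\pi k\kappa_2}{\nu}e^{-\kappa_2\theta}r+O(1).
\end{equation}
The first estimate also holds for derivatives in $r$.

\paragraph{Pulses leaving the surface.}
Fix a small $\delta>0$ and the sections $\Sigma^u=\{\eta=\delta\}$ and $\Sigma^s=\{\xi=\delta\}$. The flow along the pulse maps $(\xi,c)\in\Sigma^u$ to $(\eta,\tilde c)\in\Sigma^s$, where
\begin{equation}\label{glob}
\eta=\mu\,m(c)+\xi\,a(\xi,c),\qquad\tilde c=\Psi(c)+O(\xi).
\end{equation}
The functions $m,a,\Psi$ are smooth, also in $\mu$ and $\nu$. The factor $\mu$ appears because the two manifolds of $\mathcal S$ coincide along the pulse when $\mu=0$.

For $\mu=0$ the pulse solutions are $x=x_0(t)$ and
\[
y=s\cos\nu t+b\sin\nu t+y_0(t),\qquad y_0(t)=-\frac1\nu\int_{-\infty}^t\sin\nu(t-\tau)\,x_0(\tau)\,d\tau .
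\]
As $t\to+\infty$, $y_0$ approaches $-(N/\nu)\sin\nu t$. Thus, up to fixed rotations, $c=(s,b)$ on $\Sigma^u$ and $\Psi(c)=(s,b-N/\nu)$. We use the same linear function $s$ of $c$ for all $\mu$.

The energy $H=x'^2/2-x^2/2+x^3/3$ satisfies $H'=\mu x'(y-2\kappa_1x')$. It is $O(\mu^2)$ on $\mathcal S$, and $\partial_\eta H\neq0$ on $\Sigma^s$. Melnikov's argument~\cite{Wig} then shows that, at $\mu=0$, $m$ is a nonzero multiple of
\begin{equation}\label{mel}
\int x_0'(y-2\kappa_1x_0')\,dt=-\nu Nb+\frac{N^2}{2}-\frac{12\kappa_1}{5}.
\end{equation}
Here we used (\ref{N}) and $\int x_0'y_0\,dt=\int(y_0''+\nu^2y_0)y_0'\,dt=N^2/2$.

Hence $(m,s)$ are coordinates for $c$ on $\Sigma^u$. Let $c^-(s)$ be the curve $m=0$, and put $c^+(s)=\Psi(c^-(s))$. Orbits homoclinic to $\mathcal S$ take off from $c^-$ and land on $c^+$. By (\ref{kappa}) and (\ref{mel}), these curves at $\mu=0$ are the lines $(s,b_\mp)$ with
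\begin{equation}\label{b}
b_-=\frac{N\sqrt q}{\nu(1+\sqrt q)},\qquad b_+=-\frac{N}{\nu(1+\sqrt q)},\qquad \frac{b_-}{|b_+|}=\sqrt q .
\end{equation}

Fix a branch of $\vartheta$ near each of $c^\pm(0)$. Let $R(c)$ be the radius at which the $\varphi^t$-orbit of $c$ meets $\vartheta=0$, and put $R^\pm(s)=R(c^\pm(s))$. At $\mu=0$ we have $R^\pm=(b_\pm^2+s^2)^{1/2}$. So $R^\pm$ has a nondegenerate minimum at some $s_\pm=O(\mu)$, with second derivative $1/|b_\pm|+O(\mu)$. At $s_\pm$ the curve $c^\pm$ is tangent to the flow on $\mathcal S$.

\subsection{Effect of unequal damping}

A difference between the damping constants separates the two tangency points.

\begin{lemma}\label{shift}
$s_--s_+=2\mu(\kappa_1-\kappa_2)\,G(\nu)/\nu^2+o(\mu)$.
\end{lemma}

\begin{proof}
For two solutions $(x_i,y_i)$, $i=1,2$, of the variational equation of (\ref{red}), put
\[
W_1=x_1x_2'-x_1'x_2,\qquad W_2=y_1y_2'-y_1'y_2,\qquad W=W_2-W_1/\mu .
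\]
With $I=x_1y_2-y_1x_2$ we have $W_1'=\mu I-2\mu\kappa_1W_1$ and $W_2'=I-2\mu\kappa_2W_2$. Therefore
\begin{equation}\label{W}
\bigl(e^{2\mu\kappa_2t}W\bigr)'=2(\kappa_1-\kappa_2)\,e^{2\mu\kappa_2t}\,W_1 .
\end{equation}

Let $\mathcal U(t,s,\mu)$ be the homoclinic solution taking off from $c^-(s)$. Let it cross $\Sigma^u$ at the same time as $x_0$ does. Let $\mathcal U^\pm$ be the solutions on $\mathcal S$ to which it is asymptotic as $t\to\pm\infty$. Put $t_\mu=\mu^{-1/2}$. By (\ref{fen}) with $\xi\eta=0$, the difference $\mathcal U-\mathcal U^\pm$ and its derivatives in $(t,s,\mu)$ are $O(e^{-|t|/3})$ for $0\le\pm t\le t_\mu$.

Form $W_1,W_2,W$ from $(\partial_t\mathcal U,\partial_s\mathcal U)$, and $W_1^\pm,W_2^\pm,W^\pm$ from $\mathcal U^\pm$ in the same way. On $\mathcal S$, both $x$ and $x'$ are $\mu$ times smooth functions of $c$. Thus $W_1^\pm=O(\mu^2)W_2^\pm$, and $W_2^\pm$ is bounded for $|t|\le t_\mu$.

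The determinant $W_2^\pm$ vanishes when $c^\pm$ is tangent to the flow, and it equals $\nu^2s$ at $\mu=0$. Hence, for $s=O(\mu)$,
\begin{equation}\label{Wpm}
W^\pm(0)=(\nu^2+O(\mu))(s-s_\pm).
\end{equation}

At $\mu=0$ we have $\partial_sx=0$ and $\partial_sy=\cos\nu t$. So $W_1$ vanishes there, and $\zeta=\partial_\mu\partial_sx|_{\mu=0}$ is a bounded solution of $\mathcal L\zeta=\cos\nu t$. Taylor's formula in $\mu$, applied to $W_1-W_1^\pm$, gives
\[
W_1=\mu(x_0'\zeta'-x_0''\zeta)+O(\mu^2),\qquad|t|\le t_\mu .
\]

Integrate (\ref{W}) over $[-t_\mu,t_\mu]$. At the endpoints, $W$ may be replaced by $W^\pm$ with an exponentially small error. Identity (\ref{W}) for $W^\pm$ then moves these values to $t=0$, with error $O(\mu^2t_\mu)=o(\mu)$. By (\ref{G}),
\[
W^+(0)-W^-(0)=2\mu(\kappa_1-\kappa_2)G(\nu)+o(\mu).
\]
Now put $s=s_-$ and use (\ref{Wpm}).
\end{proof}

\subsection{The return map}

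We consider orbits that spend a time of order $1/\mu$ near $\mathcal S$ between pulses. Call a function \emph{tame} if it and its derivatives up to order six, including those in $\mu$, are $O(\mu^{-K})$. Write $O_*(h)$ for $h$ times a tame function. The next estimate is of Shilnikov--Deng type~\cite{Deng}.

\begin{lemma}\label{pass}
Start on $\Sigma^s$ with $\tilde c$ near $c^+(0)$ and $\eta=h=e^{-Q}$, where $\mu Q$ lies in a compact subset of $(0,\infty)$. The orbit reaches $\Sigma^u$ at a time $T$, at a point with $\xi=e^{-\bar P}$ and $c=\bar c$. The functions $T$ and $\bar P$ of $(Q,\tilde c)$ are tame, both equal $Q+O(1)$, and
\[
\tfrac12\le\partial_QT\le2,\qquad\bar c=\varphi^T(\tilde c)+O_*(h).
\]
\end{lemma}

\begin{proof}
Put $u=\ln\xi$ and $v=\ln\eta$. Then
\[
u'=-\alpha,\qquad v'=\beta,\qquad c'=C(c)+e^{u+v}E .
\]
While $c$ stays in the disc, $\alpha,\beta\ge1/2$. Hence $T\le2Q$ and $\int_0^T(\xi+\eta)\,dt\le4\delta$. As $\mu T$ is bounded, the integrals of $|\alpha-1|$ and $|\beta-1|$ are $O(1)$. This gives $T,\bar P=Q+O(1)$, and $u+v=-Q+O(1)$ along the orbit.

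The matrix $DC$ is skew-symmetric up to $O(\mu)$. So $c(t)$ stays within $O(h/\mu)$ of $\varphi^t(\tilde c)$, and by (\ref{Pi}) it remains in the disc.

For a variation $(\hat u,\hat v,\hat c)$, the norm $n=|\hat u|+|\hat v|+|\hat c|/\mu$ obeys
\[
n'\le K(\xi+\eta+\mu+h/\mu)\,n .
\]
The coefficient has a bounded integral, so the propagator is bounded in this norm. Higher derivatives and derivatives in $\mu$ solve the same linear system, with forcing that is polynomially bounded by induction. Thus the solution is tame. So are $T$, defined by $v(T)=\ln\delta$, and $\bar P=-u(T)$.

For the derivative in $Q$ we have $(\hat u,\hat v,\hat c)(0)=(0,-1,0)$. Then $\hat c=O(h/\mu)$, and Gronwall's inequality for $(\hat u,\hat v)$ gives $\hat v(T)=-1+O(\delta)$. For small $\delta$ this bounds $\partial_QT=-\hat v(T)/\beta$ as claimed. Finally,
\[
\bar c-\varphi^T(\tilde c)=\int_0^TD\varphi^{T-t}(c(t))\,e^{u+v}E\,dt=O_*(h).\qedhere
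\]
\end{proof}

We can now identify the limit of the return map.

\begin{theorem}\label{resc}
Let $\epsilon_1\epsilon_{12}\ne0$, $q\in(0,1)$ and $B=q^{1+\gamma_1/\gamma_2}$. Let $p$ be any real number if $\gamma_1\ne\gamma_2$, and let $p=q^2-q$ if $\gamma_1=\gamma_2$. Consider
\begin{equation}\label{map}
\Phi_M(X,Y,Z)=\bigl(Y,\;Z,\;M+Z^2-qY^2+pY+BX\bigr).
\end{equation}
On any compact box in $(X,Y,Z,M)$, this family can be approximated arbitrarily well in $C^4$ by return maps of (\ref{kerr}), written in suitable coordinates, with the pump depending smoothly on $M$.
\end{theorem}

\begin{proof}
By Sec.~3.3 it suffices to treat (\ref{red}). Define $\theta_*$ by $e^{-\kappa_2\theta_*}=\sqrt q$. Let $k\to\infty$, with $\theta=2\pi k\mu/\nu$ in a small fixed neighbourhood of $\theta_*$. Bars denote the next intersection with $\Sigma^u$.

\emph{Step 1: coordinates.} Consider points of $\Sigma^u$ with small $s$ and $\xi=e^{-P}$, whose image (\ref{glob}) has $\eta=h=e^{-Q}$. Assume that $Q$ is as in Lemma~\ref{pass} and $|P-Q|\le K$. The first equation of (\ref{glob}) determines $m=O_*(h)$. So $(P,Q,s)$ are coordinates, and $\tilde c=c^+(s)+O_*(h)$.

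By Lemma~\ref{pass}, $\bar c$ differs by $O_*(h)$ from $\varphi^T(c^+(s))$, where $T=T(Q,c^+(s))$. Restrict $Q$ so that the latter point lies near $c^-(0)$ after $k$ turns. Let $(m_k,z)$ be its $(m,s)$-coordinates. There $\partial z/\partial T$ is close to $\nu b_-$, so $z$ can replace $Q$ as a coordinate. The function $Q(s,z)$ is tame, and $Q_z$ lies between two positive constants.

Write $R(m,s)$ for $R$ near $c^-(0)$. Then $R(0,s)=R^-(s)$, and $|R_m|$ lies between two positive constants. The function $m_k(s,z)$ is determined by
\begin{equation}\label{mk}
R(m_k,z)=\Pi^k(R^+(s)).
\end{equation}
With a tame function $g=Q+O(1)$, the return map is
\begin{equation}\label{ret}
\begin{gathered}
\bar P=g(s,z)+O_*(h),\qquad\bar s=z+O_*(h),\\
e^{-Q(\bar s,\bar z)}=\mu\,m_k(s,z)+O_*(h).
\end{gathered}
\end{equation}
The last equation is (\ref{glob}) at the new point.

\emph{Step 2: fixed points.} Put $s=s_-+\sigma$ with $|\sigma|\le k^{-2}$. The equations $\bar P=P$ and $\bar s=s$ determine $P$ and $z=s+O_*(h)$ by contraction. By (\ref{mk}), the remaining equation $\bar z=z$ takes the form
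\[
\Pi^k(R^+(s))-R^-(s)=O_*(h).
\]
By (\ref{Pi}), the left side is $e^{-\kappa_2\theta}|b_+|-b_-+O(\mu)$, and its $\mu$-derivative is negative and of order $k$. By (\ref{b}) there is a unique solution $\mu=\mu_k(\sigma,\nu)$. It is continuous in $(\sigma,\nu)$ and has $\theta=\theta_*+O(\mu)$.

The resulting periodic orbit has period $T_k=2\pi k/\nu+O(1)$. Let $\mathcal J$ be the derivative of the return map at this orbit. Liouville's formula gives
\begin{equation}\label{det}
\det\mathcal J=e^{-2\mu(\kappa_1+\kappa_2)T_k}\to B,\qquad q_k:=e^{-2\mu\kappa_2T_k}\to q .
\end{equation}

\emph{Step 3: derivatives.} From now on, $h$ and all coefficients are evaluated at the fixed point. Differentiate (\ref{mk}), and use (\ref{Pi}) and $\sqrt q/|b_+|=q/b_-$. With $w=b_-R_m$ we get
\begin{equation}\label{der}
\begin{gathered}
w\,\partial_zm_k=-(1+o(1))\sigma+O(h\mu^{-K}),\qquad w\,\partial_sm_k=(q+o(1))(s-s_+),\\
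w\,\partial_z^2m_k\to-1,\qquad w\,\partial_s^2m_k\to q,\qquad\partial_s\partial_zm_k\to0 .
\end{gathered}
\end{equation}
Also $|\partial_\mu m_k|$ is of exact order $k$. Put $\Lambda=\mu/(2hwQ_z)$. This number has constant sign and grows exponentially with $k$. By (\ref{ret}) and (\ref{der}), the partial derivatives $\ell_P,\ell_s,\ell_z$ of $\bar z$ satisfy
\begin{equation}\label{ell}
\begin{gathered}
\ell_P=O(\mu^{-K}),\qquad\ell_z=(2+o(1))\Lambda\sigma+O(\mu^{-K}),\\
\ell_s=-(2q+o(1))\Lambda(\sigma+s_--s_+)+O(\mu^{-K}).
\end{gathered}
\end{equation}

In the coordinates $(P,s,z)$, the first two rows of $\mathcal J$ are $(0,g_s,g_z)$ and $(0,0,1)$, up to $O(h\mu^{-K})$. The third row is $(\ell_P,\ell_s,\ell_z)$. Put $p_k=\ell_s+\ell_Pg_z$. If $\ell_z=0$, then for $|\lambda|\le1$
\begin{equation}\label{char}
\det(\lambda-\mathcal J)=\lambda^3-p_k\lambda-\ell_Pg_s+O(h\mu^{-K})(1+|p_k|).
\end{equation}

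\emph{Step 4: choice of $\sigma$ and $\nu$.} By (\ref{ell}), $\ell_z$ has opposite signs on the sides $\sigma=\pm k^{-2}$ of the parameter rectangle.

Suppose $\gamma_1\ne\gamma_2$. By Lemma~\ref{shift} and (\ref{Gsign}), $\sigma+s_--s_+$ is of exact order $\mu$ on the sides $\nu=1/2$ and $\nu=1$, with opposite signs. So $p_k-p$ has opposite signs there. The Poincar\'e--Miranda theorem gives a point $(\sigma,\nu)$ with $\ell_z=0$ and $p_k=p$. Then (\ref{char}) at $\lambda=0$ and (\ref{det}) give $\ell_Pg_s\to B$.

Suppose $\gamma_1=\gamma_2$. Take $\nu=1$ and choose $\sigma$ with $\ell_z=0$. By (\ref{W}), the monodromy matrix multiplies the nondegenerate form $W$ by $q_k$. Its trivial multiplier $1$ is thus paired with $q_k\ne1$, which must be an eigenvalue of $\mathcal J$. Equation (\ref{char}) at $\lambda=q_k$ shows first that $p_k=O(\mu^{-K})$, so the error term in (\ref{char}) tends to zero. Now $\lambda=0$ gives $\ell_Pg_s\to B=q^2$, and $\lambda=q_k$ gives $p_k\to q^2-q$.

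In both cases $\ell_z=0$, $p_k\to p$ and $\ell_Pg_s\to B$. In particular, $\ell_s$ and $1/g_s$ are $O(\mu^{-K})$.

\emph{Step 5: rescaling.} Keep $\nu$ fixed, and let $\Delta$ denote deviations from the chosen fixed point and parameter value. Set
\[
X=\Lambda\frac{\Delta P-g_z\Delta s}{g_s},\quad Y=\Lambda\Delta s,\quad Z=\Lambda\Delta z,\quad
M=-\frac{\Lambda\mu\,\partial_\mu m_k}{hQ_z}\,\Delta\mu .
\]
On a compact box, $\Delta P,\Delta s,\Delta z=O(h\mu^{-K})$ and $\Delta\mu=O(h^2\mu^{-K})$. The right side of the last equation in (\ref{ret}) is then $h(1+O(h\mu^{-K}))$. It is positive, so $\bar z$ is defined on the whole box.

Take its logarithm and apply Taylor's formula to (\ref{ret}), using (\ref{der}). Up to errors $O(h^2\mu^{-K})$,
\begin{gather*}
\Delta\bar P=g_s\Delta s+g_z\Delta z,\qquad\Delta\bar s=\Delta z,\\
\Delta\bar z=\ell_P\Delta P+\ell_s\Delta s+\Lambda\,\mathcal Q_k(\Delta s,\Delta z)+M/\Lambda .
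\end{gather*}
Here $\mathcal Q_k$ is a quadratic form converging to $\Delta z^2-q\Delta s^2$. Each derivative in $(X,Y,Z)$ brings a factor $O(h\mu^{-K})$, and each derivative in $M$ a factor $O(h^2\mu^{-K})$. By tameness, the error bound therefore holds in $C^4$ in the new variables. After rescaling the errors are $O(h\mu^{-K})$, which tends to zero. We obtain
\[
\bar X=Y+o(1),\quad\bar Y=Z+o(1),\quad\bar Z=M+Z^2-qY^2+p_kY+\ell_Pg_sX+o(1).
\]
By Step 4 this converges to (\ref{map}).
\end{proof}

\subsection{Generation of chaotic beats}

We prove Theorem~\ref{main}(b). Put $J=B/q=q^{\gamma_1/\gamma_2}$ and $p=q^2-J$. Theorem~\ref{resc} allows this value of $p$ for all damping constants. In the coordinates $(X,Y,S)$ with $S=Z-Y^2+qY+JX$, the map (\ref{map}) becomes
\[
\bar X=Y,\qquad\bar Y=S+Y^2-qY-JX,\qquad\bar S=qS+M .
\]
On the invariant surface $S=M/(1-q)$ it is a H\'enon map with Jacobian $J$. For large negative $M$ this map has a horseshoe~\cite{DN}. The derivative is block triangular and contracts $S$, so the set is hyperbolic in three dimensions, with one unstable direction. Hyperbolic sets persist under $C^1$-small perturbations~\cite{KH}. Theorem~\ref{resc} thus gives a horseshoe of (\ref{kerr}) for an open set of pumps.

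For attractors we use Viana's theorem on quadratic-like families~\cite{Viana}, which extends~\cite{BC,MV} to higher dimensions. We need only the following case, where the Jacobian has bounded distortion.

\begin{quote}
Consider a smooth family of diffeomorphisms onto their images, defined on a fixed large box in $\mathbb R^3$ for $a\in[1,3]$. Suppose that the first and second derivatives of the logarithm of the absolute Jacobian are bounded by $1$. If the family is sufficiently $C^3$-close to $(x_1,x_2,x_3)\mapsto(1-ax_1^2,0,0)$, then it has a strange attractor for a set of $a$ of positive Lebesgue measure.
\end{quote}

As $q\to0$ we have $p\to0$, while $0<B\le q$. Put $\varrho=(q+|p|)^{1/3}$, $M=-a$ and $(x_1,x_2,x_3)=(Z/M,\varrho Y,\varrho^2X)$. Then (\ref{map}) reads
\[
\bar x_1=1-ax_1^2+\frac{qx_2^2-p\varrho x_2-Bx_3}{a\varrho^2},\qquad\bar x_2=-a\varrho x_1,\qquad\bar x_3=\varrho x_2 .
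\]
This family is $O(\varrho)$-close to the quadratic one in $C^3$, and it has constant Jacobian $B$. Fix $q$ small. Every family sufficiently $C^4$-close to it satisfies the hypotheses above, and Theorem~\ref{resc} supplies such a family of return maps. This proves (b).

\subsection{Generation of hyperchaotic beats}

Now let $\gamma_1\ne\gamma_2$, so that $p$ is free. Take $q=9/10$, $M=0$ and $p=2qD$ with $D$ large. This is an anti-integrable limit of the kind studied in~\cite{HM}. Write an orbit of (\ref{map}) as $(X,Y,Z)=D(u_{n-1},u_n,u_{n+1})$. The orbit equation is equivalent to
\begin{equation}\label{ai}
u_n=1\pm\sqrt{1+\frac{u_{n+1}^2}{q}-\frac{u_{n+2}-Bu_{n-1}}{qD}}\;.
\end{equation}

Choose the sign freely when $n\equiv3\pmod4$, and take the minus sign otherwise. Consider sequences with
\[
|u_n|\le2.5,\ 1.9,\ 1.3,\ 1\qquad\text{for}\qquad n\equiv3,\ 2,\ 1,\ 0\pmod 4,
\]
respectively. For $D=\infty$, the right side of (\ref{ai}) is bounded in modulus by $2.46$, $1.82$, $1.24$ and $0.70$ in these four cases. Its derivative in $u_{n+1}$ is at most $2.5/\sqrt{q^2+6.25q}<0.986$ in modulus.

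So for large $D$, (\ref{ai}) defines a contraction of this set of sequences in the supremum norm. Each choice of signs gives exactly one orbit. Different choices give different orbits, since the sign is that of $u_n-1$. The contraction has finite range, so the orbit depends continuously on the signs in the product topology. Thus $\Phi_0^4$ has a compact invariant set on which it is conjugate to the full shift on two symbols.

It remains to count unstable directions. For large $D$, variations along these orbits obey
\[
|\hat u_n|\le0.99\,|\hat u_{n+1}|+\frac KD\bigl(|\hat u_{n+2}|+|\hat u_{n-1}|\bigr).
\]
Put $\chi=0.995$, $v_n^u=\max(|\hat u_n|,\chi|\hat u_{n+1}|)$ and $v_n^s=|\hat u_{n-1}|$. Then
\[
\max(v_n^u,v_{n+1}^s)\le\chi\max(v_{n+1}^u,v_n^s).
\]
If $v_n^s\le v_n^u$, this gives $v_{n+1}^u\ge v_n^u/\chi$ and $v_{n+1}^s\le\chi v_{n+1}^u$. The cone $\{v^s\le v^u\}$ about the $(Y,Z)$-plane is therefore strictly invariant and expanded. In the same way, the cone $\{v^u\le v^s\}$ about the $X$-axis is strictly invariant and expanded under the inverse map. By the cone criterion~\cite{KH}, the set is hyperbolic with two unstable directions.

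Fix such a $D$. By Theorem~\ref{resc} and persistence, (\ref{kerr}) has a horseshoe of the same type for an open set of pumps. The return time is bounded on it, and the flow direction adds a zero exponent. This proves (d) and completes the proof of Theorem~\ref{main}.

\section{Conclusion}

For a coupler with at least one nonzero self-Kerr coefficient, the results are as follows. 1.~Horseshoes and strange attractors occur for some pump exactly when $\epsilon_{12}\neq0$, whatever the damping (Secs.~2.1 and~3.7). 2.~Hyperchaos occurs for some pump exactly when $\epsilon_{12}(\gamma_1-\gamma_2)\ne0$, and it then occurs on an open set of pumps (Secs.~3.2 and~3.8). 3.~The return map approximates the quadratic map (\ref{map}), whose coefficient $p$ can be tuned freely when the damping constants differ (Secs.~3.5 and~3.6).

The construction uses very unequal pump amplitudes and narrow parameter windows. It does not certify chaos at the particular values simulated in~\cite{SG,Bitha}. The hyperchaotic sets are of saddle type, and we have not shown that hyperchaotic attractors exist. The existence of chaos when $\epsilon_1=\epsilon_2=0$ is not treated.

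\end{document}
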